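\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}{\noindent{\it Proof:}\/ }{\hfill$\square$\par\medskip}

\title{An elementary proof of the\\ Donagi--Livn\'e theorem in genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a generic curve $C$ of genus $3$ and a lagrangian subgroup $L$ of the
$2$-torsion of its jacobian $JC$, Donagi and Livn\'e constructed a curve
$C'$ with $JC'\simeq JC/L$. We give a short proof of their theorem in which
all curves are smooth and nothing degenerates. The isogeny comes from
Hilbert's Theorem 90. Its kernel and its effect on the polarizations are
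found by counting incidences in a square and in a tetrahedron. The theorems
of Recillas, Pantazis and Beauville on Prym varieties are not needed.
\end{abstract}

\section{Introduction}

Each step of Gauss's arithmetic-geometric mean divides an elliptic curve by
a point of order $2$. In higher genus one divides a jacobian $JC$ by a
lagrangian subgroup $L$ of $JC[2]$, and asks for a curve whose jacobian is
the quotient. For genus $2$ the answer goes back to Richelot and Humbert
(see \cite{BM}). For genus $3$ it is the main theorem of Donagi and Livn\'e
\cite[Theorem 5]{DL}: the curve is reached from $C$ by a trigonal
construction, a bigonal construction, and a second trigonal construction.

Their proof passes through four Prym varieties, two of which belong to nodal
curves. It uses Recillas's theorem \cite{Re}, extended by a limiting
argument to the allowable covers of Beauville \cite{Be}; a lemma on the
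behavior of polarized Prym varieties under normalization; and the duality
theorem of Pantazis \cite{Pa}. The kernel is then identified in two ways.
The first is a chase through these identifications, whose details are
omitted, and the second is a degeneration to the hyperelliptic case. Lehavi
\cite{Le} and Lehavi and Ritzenthaler \cite{LR} later gave a more symmetric
construction, suited to explicit formulas. Their proofs rest on the same
three results, to which \cite{LR} adds a monodromy argument over the moduli
space to find the kernel.

In this note we prove the theorem without any of these results. The three
steps of the construction give homomorphisms between jacobians of smooth
curves,
\[
JC \stackrel{a}{\longleftarrow} JY \stackrel{b}{\longleftarrow} JY'
\stackrel{a'}{\longrightarrow} JC' ,
\]
and we write $a^t$, $b^t$, $a'^t$ for their duals. Hilbert's Theorem 90
shows that $a'b^ta^t$ is twice a homomorphism $\psi$. Incidence counts give
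$\psi^t\psi=2$, so that $\psi$ has degree $8$, and they exhibit eight points
of its kernel. We never have to show that a map to or from a Prym variety is
an isomorphism, or to compute the type of its polarization. Apart from basic
facts on covers of curves and on dual isogenies, the only result quoted is
Torelli's theorem, which shows that $C'$ is independent of the choices.

The construction is due to Donagi and Livn\'e, and so is the plan of
factoring the isogeny through a map $\epsilon$ defined on a Prym variety in
$JY$. The incidence correspondences and the relations between them are
classical: they underlie the theorems of Recillas and Pantazis (see
\cite[Section 2]{Do} and \cite[Section 12.7]{BL}), and Smith \cite{Sm} used
the trigonal one to make the hyperelliptic case explicit. Lemma~\ref{h90} is
also standard (cf.\ \cite{Mu2}). We include proofs of all of these. Our
contribution is the argument of Section~\ref{three}, which shows that they
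suffice.

The ground field is algebraically closed, of characteristic $0$ or greater
than $3$. Curves are smooth and projective.

\section{Preliminaries}\label{prel}

\noindent{\bf Polarizations.} We identify a principally polarized abelian
variety with its dual. A homomorphism $\psi:A\to B$ between two of them then
has a dual $\psi^t:B\to A$. Recall from \cite{Mu1} that $\psi$ and $\psi^t$
are adjoint for the Weil pairing ${\rm w}_2$, that dual isogenies have the
same degree, and that the group of homomorphisms between any two abelian
varieties is torsion free.

Suppose that $\psi^t\psi=2$ and $\psi\psi^t=2$. Then $\psi$ is an isogeny of
degree $2^{\dim A}$, and it pulls the polarization of $B$ back to twice that
of $A$. Its kernel lies in $A[2]$ and is lagrangian, that is, maximal
isotropic. Indeed, if $x$ and $x'=\psi^tz$ are in the kernel, then
$2z=\psi x'=0$ and ${\rm w}_2(x,x')={\rm w}_2(\psi x,z)=1$. Thus $\psi$
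induces an isomorphism $A/\Ker\psi\simeq B$ of principally polarized abelian
varieties.

\medskip
\noindent{\bf Correspondences.} We specify a cover of $\PP^1$ by its general
fiber, a finite set with a monodromy action. Its points over $s\in\PP^1$ are
the cycles of the local monodromy at $s$. (All our covers are tame.) A
monodromy invariant relation between the general fibers of two covers $Z$
and $W$ defines a third cover, with projections $p$ to $Z$ and $q$ to $W$.
We get maps $c=q_*p^*$ and $c^t=p_*q^*$ on divisors, and we use the same
letters for the induced maps on jacobians. There $c^t$ is the dual of $c$,
because the norm is dual to the pullback \cite[Section 1]{Mu2}.

An identity between divisors built from such maps need only be checked at a
general point. Once the negative terms are moved across, its two sides are
morphisms from a curve to a symmetric power of a curve, so they then agree
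everywhere. Note also that an equality of divisors may be divided by $2$.

\medskip
\noindent{\bf Double covers.} Let $\pi:Y\to X$ be a double cover of
connected curves, with involution $\iota$. Its Prym variety is the abelian
subvariety $P=(1-\iota)JY$ of $JY$.

\begin{lemma}\label{h90}
\begin{enumerate}
\item Let $\gamma:JY\to B$ be a homomorphism of abelian varieties which
kills the class of every $\iota$-invariant divisor of degree $0$. Then
$\gamma=\epsilon\circ(1-\iota)$ for a homomorphism $\epsilon:P\to B$.
\item If $\pi$ is ramified, then $\pi^*:JX\to JY$ is injective.
\end{enumerate}
\end{lemma}
\begin{pf}
1. Suppose that $\iota D-D=\dv u$. Then $u\cdot\iota u$ is constant, and we
scale $u$ to make it $1$. If $u=-1$, then $D$ is invariant. Otherwise
$v=1+u$ satisfies $u=v/\iota v$, and $D+\dv v$ is invariant. Hence $\gamma$
kills the kernel of $1-\iota:JY\to P$. This surjection is separable, being
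multiplication by $2$ on $P$, so $\gamma$ factors through it.

2. If $\pi^*E=\dv u$, then $\iota u=\pm u$. The sign is $+$, since $u$ has
even order at a fixed point of $\iota$. So $u$ is a function on $X$, with
divisor $E$.
\end{pf}

\section{The two constructions}\label{two}

\noindent{\bf The bigonal construction.} Let
$Y\stackrel{\pi}{\to}X\stackrel{h}{\to}\PP^1$ be a tower of double covers of
connected curves. Draw the general fiber of $h\pi$ as the vertices of a
square, with $\iota$ exchanging opposite vertices. The sections of $\pi$
over the fiber of $h$ are then the sides of the square. Let $Y'$ be the
curve of sides, let $\iota'$ exchange opposite sides, and put
$X'=Y'/\iota'$. The tower
$Y'\stackrel{\pi'}{\to}X'\stackrel{h'}{\to}\PP^1$ is the result of the
bigonal construction. Let $b$ be the correspondence from $Y'$ to $Y$ which
sends a side to the sum of its two ends.

We need only the case of general ramification:
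\begin{itemize}
\item[$(*)$] $\pi$ is ramified, and its branch points lie in distinct
unramified fibers of $h$.
\end{itemize}
The nontrivial local monodromies are then of two kinds.
\begin{enumerate}
\item Under a branch point of $\pi$ we have a reflection in a diagonal. It
takes each side to an adjacent one. So $h'$ is ramified there, and $\iota'$
has no fixed point in the fiber.
\item Under a ramification point $w$ of $h$ we have an involution exchanging
the diagonals. It exchanges two opposite sides and preserves the other two.
So $h'$ is unramified there, and $\iota'$ has exactly one fixed point $y'_w$
in the fiber.
\end{enumerate}
Both kinds occur, and together they generate the symmetry group of the
square. Hence $Y'$ is connected.

\begin{lemma}\label{square}
Assume $(*)$.
\begin{enumerate}
\item On jacobians, $bb^t=1-\iota$, $b^tb=1-\iota'$ and $\iota b=-b$.
\item For each ramification point $w$ of $h$ we have $b(y'_w)=\pi^*w$.
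\item If $D$ is an $\iota$-invariant divisor on $Y$, then $b^tD=\pi'^*E$ for
a divisor $E$ on $X'$.
\end{enumerate}
\end{lemma}
\begin{pf}
For a vertex $y$ and a side $y'$ over $s\in\PP^1$, we read off from the
square that $\iota b(y')=b(\iota'y')$ and
\begin{align*}
bb^t(y)&=y-\iota y+\pi^*h^*s, & b^t(y+\iota y)&=\pi'^*h'^*s,\\
b^tb(y')&=y'-\iota'y'+\pi'^*h'^*s, & b(y'+\iota'y')&=\pi^*h^*s.
\end{align*}
Part 1 follows, since divisors of degree $0$ on $\PP^1$ are principal. The
last formula gives $2b(y'_w)=2\pi^*w$, which is part 2. An invariant divisor
is a combination of divisors $y+\iota y$ and of fixed points of $\iota$, so
for part 3 it remains to treat a fixed point $y$. In that case $h'^*s=2x'$
for a point $x'\in X'$, and so $2b^t(y)=2\pi'^*x'$.
\end{pf}

\noindent{\bf The trigonal construction.} Let $f:C\to\PP^1$ have degree $4$,
and draw its general fiber as the vertices of a tetrahedron. Let $Y$ be the
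curve of edges, let $\iota$ exchange opposite edges, and put $X=Y/\iota$.
This gives a tower $Y\stackrel{\pi}{\to}X\stackrel{g}{\to}\PP^1$ with
$\deg\pi=2$ and $\deg g=3$. We assume that $Y$ is connected. Then so is $C$,
because a group transitive on the edges is transitive on the vertices. Let
$a$ be the correspondence from $Y$ to $C$ which sends an edge to the sum of
its two ends.

In the other direction one starts from a tower of these degrees. There are
eight sections of $\pi$ over a general fiber of $g$, and $C$ is defined as
the curve of sections modulo $\iota$. {\em If every fiber of $g$ contains an
even number of branch points of $\pi$, then the given tower is the tower of
edges of $C$.}

To see this (cf.\ \cite[Sections 2.2 and 2.4]{Do}), put two sections in the
same class when they differ in an even number of places. There are two
classes of four, and $\iota$ exchanges them. The local monodromy at $s$ is a
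signed permutation of three letters, whose negative cycles are the branch
points of $\pi$ over $s$. Their number is even, so it preserves each class.
The double cover of $\PP^1$ formed by the classes is therefore unramified,
hence trivial, and $C$ is the curve of sections in one class. Any two of
these four sections have exactly one point $y$ in common, and the other two
have $\iota y$ in common. This identifies the six edges with the six points
of the fiber of $Y$.

\begin{lemma}\label{tetra}
\begin{enumerate}
\item On jacobians, $aa^t=2$ and $a^ta=1-\iota$.
\item For each divisor $E$ on $X$ we have $a\pi^*E=f^*g_*E$.
\item If $y_1,y_2$ are fixed points of $\iota$ in the same fiber of $g\pi$,
then $a(y_1)=a(y_2)$.
\item If $f^*s=2D$, then $a^tD=\pi^*g^*s$.
\end{enumerate}
\end{lemma}
\begin{pf}
For a vertex $x$ and an edge $y$ over $s\in\PP^1$, we read off from the
tetrahedron that
\begin{align*}
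aa^t(x)&=2x+f^*s, & a(y+\iota y)&=f^*s,\\
a^ta(y)&=y-\iota y+\pi^*g^*s, & a^t(f^*s)&=2\pi^*g^*s.
\end{align*}
The left column gives part 1. The upper right formula is part 2, and it
gives $2a(y_1)=f^*s=2a(y_2)$ in part 3. The lower right formula gives
part 4.
\end{pf}

\section{The isogeny in genus $3$}\label{three}

Let $C$ be a generic curve of genus $3$; in particular $C$ has no
involution. We recall the construction of \cite[Section 6]{DL}, with the
ramification prescribed there. Our $Y$, $X$, $Y'$, $X'$ are the smooth
curves called $\nu\tilde T$, $\nu T$, $\nu\tilde T'$, $\nu T'$ in that
paper.

\begin{enumerate}
\item Choose $f:C\to\PP^1$ of degree $4$ with two fibers $f^*s_1=2D_1$ and
$f^*s_2=2D_2$ of type $(2,2)$, and with eight other branch points, all
simple. The class $\alpha=[D_1-D_2]\in JC[2]$ is nonzero, since $C$ is not
hyperelliptic. The monodromy group is transitive and contains a
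transposition, and it is not dihedral because $C$ has no involution. So it
is $S_4$, and the trigonal construction gives a tower of connected curves
$Y\stackrel{\pi}{\to}X\stackrel{g}{\to}\PP^1$. The map $g$ has eight simple
branch points, so $X$ has genus $2$. The cover $\pi$ has two branch points
over each $s_i$ and no others.

\item Let $h:X\to\PP^1$ be the hyperelliptic map, ramified at
$w_1,\dots,w_6\in X$. As in \cite{DL}, the tower
$Y\stackrel{\pi}{\to}X\stackrel{h}{\to}\PP^1$ is taken to have the general
ramification $(*)$. The bigonal construction gives
$Y'\stackrel{\pi'}{\to}X'\stackrel{h'}{\to}\PP^1$. Here $X'$ has genus $1$,
and the fixed points of $\iota'$ are the six points $y'_i=y'_{w_i}$.

\item Group the indices in pairs, say $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, and
choose $g':X'\to\PP^1$ of degree $3$ with
\[
g'\pi'(y'_i)=g'\pi'(y'_j)\quad\mbox{for each pair }\{i,j\}.
\]
(In \cite{DL} such a map is obtained from a ruling of a quadric. Any one
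will do here.) Each fiber of $g'$ contains an even number of branch points
of $\pi'$. The trigonal construction therefore gives a connected cover
$f':C'\to\PP^1$ of degree $4$ whose curve of edges is $Y'$.
\end{enumerate}
The curves fit into the diagram
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccc}
 &&&& Y &&&& Y' &&&& \\
 &&&& {\scriptstyle\pi}\!\downarrow &&&& \downarrow\!{\scriptstyle\pi'} &&&& \\
C &&&& X &&&& X' &&&& C' \\
 & {\scriptstyle f}\!\searrow && \swarrow\!{\scriptstyle g}
 && {\scriptstyle h}\!\searrow && \swarrow\!{\scriptstyle h'}
 && {\scriptstyle g'}\!\searrow && \swarrow\!{\scriptstyle f'} & \\
 && \PP^1 &&&& \PP^1 &&&& \PP^1 &&
\end{array}
\]
Let $a:JY\to JC$, $b:JY'\to JY$ and $a':JY'\to JC'$ be the maps attached to
the three steps in Section~\ref{two}. By Lemmas~\ref{square} and
\ref{tetra},
\begin{equation}\label{rel}
aa^t=2,\qquad a^ta=1-\iota=bb^t,\qquad b^tb=a'^ta',\qquad a'a'^t=2.
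\end{equation}

It remains to say which subgroup of $JC$ belongs to these choices. The
grouping determines the subgroup
\[
L_0=\{0,\ [w_1-w_2],\ [w_3-w_4],\ [w_5-w_6]\}
\]
of order $4$ in $JX[2]$. Donagi and Livn\'e map $JC$ to $JY$ by the trigonal
correspondence followed by pullback to the normalization $Y$. This sends a
point to the three edges through it, so it is our $a^t$. They call the
choices {\em compatible} with a lagrangian subgroup $L$ when $\alpha\in L$
and
\begin{equation}\label{compat}
L=(a^t)^{-1}(\pi^*L_0).
\end{equation}
We may simply take (\ref{compat}) as the definition of $L$, since the proof
will show that this group is lagrangian and contains $\alpha$.

\begin{theorem}[Donagi--Livn\'e]\label{main}
Let $C'$ be obtained from $C$ by steps 1--3, and let $L$ be given by
{\rm(\ref{compat})}. Then $L$ is a lagrangian subgroup of $JC[2]$ containing
$\alpha$. There is a unique homomorphism $\psi:JC\to JC'$ with
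$2\psi=a'b^ta^t$, and it induces an isomorphism of principally polarized
abelian varieties
\[
JC/L\stackrel{\sim}{\longrightarrow}JC'.
\]
In particular $C'$ has genus $3$, and up to isomorphism it depends only on
$C$ and $L$.
\end{theorem}

\begin{pf}
We first construct $\psi$. Let $D$ be an $\iota$-invariant divisor of degree
$0$ on $Y$. By Lemma~\ref{square}(3) we have $b^tD=\pi'^*E$ with $\deg E=0$.
By Lemma~\ref{tetra}(2) the divisor $a'b^tD=f'^*g'_*E$ comes from $\PP^1$,
so it is principal. Lemma~\ref{h90}(1) now gives a homomorphism
$\epsilon:P\to JC'$, where $P=(1-\iota)JY$, with
\[
\epsilon(1-\iota)=a'b^t.
\]
By (\ref{rel}), $a$ is surjective and $a^t(JC)=a^ta(JY)=P$. Put
$\psi=\epsilon a^t$. Then
\[
2\psi=\epsilon\,a^ta\,a^t=\epsilon(1-\iota)a^t=a'b^ta^t,
\]
and this determines $\psi$ because $\Hom(JC,JC')$ is torsion free.

Next we compare the polarizations. By (\ref{rel}),
\[
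4\psi^t\psi=ab\,(a'^ta')\,b^ta^t=a\,(bb^t)^2a^t=a\,(a^ta)^2a^t=(aa^t)^3=8,
\]
and in the same way $4\psi\psi^t=(a'a'^t)^3=8$. So $\psi^t\psi=2$ and
$\psi\psi^t=2$. By Section~\ref{prel}, $\Ker\psi$ is a lagrangian subgroup
of $JC[2]$, of order $8$, and $JC/\Ker\psi\simeq JC'$ as principally
polarized abelian varieties.

Finally we find the kernel. Lemma~\ref{square}(1) gives $2b=(1-\iota)b$.
Since $JY'$ is divisible, $b$ maps it into $P$, and
\[
2\epsilon b=\epsilon(1-\iota)b=a'b^tb=a'a'^ta'=2a'.
\]
Thus $\epsilon b=a'$. For each of the three pairs $\{i,j\}$,
Lemma~\ref{square}(2) and Lemma~\ref{tetra}(3) now give
\[
\pi^*[w_i-w_j]=b[y'_i-y'_j]\in P,\qquad
\epsilon\,\pi^*[w_i-w_j]=a'[y'_i-y'_j]=0.
\]
Hence $L\subset\Ker\psi$. On the other hand $\pi^*L_0$ has order $4$ by
Lemma~\ref{h90}(2), and we have just seen that it lies in $P=a^t(JC)$. The
kernel of $a^t$ contains $\alpha\ne0$, because
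$a^t(D_1-D_2)=\pi^*g^*(s_1-s_2)$ by Lemma~\ref{tetra}(4). So $L$ contains
$\alpha$ and has at least $4\cdot2=8$ elements. Therefore $L=\Ker\psi$.

The last assertion follows from Torelli's theorem \cite[Section 12]{Mi}, by
which a curve is determined up to isomorphism by its principally polarized
jacobian.
\end{pf}

\begin{remark}{\rm
The isogeny in the hyperelliptic case \cite[Section 5]{DL} needs only
Lemma~\ref{tetra}. Let $\pi:Y\to\PP^1$ be a hyperelliptic curve of genus
$3$, let $g:\PP^1\to\PP^1$ be a map of degree $3$ identifying the eight
branch points in pairs, and let $C$ be the result of the trigonal
construction. Now $\iota=-1$ on $JY$, so $a^ta=2$ and $aa^t=2$. By
Lemma~\ref{tetra}(3), $a$ kills the differences of paired Weierstrass
points. These generate a group of order $8$, which is therefore the kernel
of $a:JY\to JC$.}
\end{remark}

\end{document}
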